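\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\res}{res}

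\title[Twists of fibrations with integral fibers]{Tate-Shafarevich twists of Lagrangian fibrations with integral fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sacc\`a attached to every projective Lagrangian fibration $X\to B$ with integral fibers a Tate-Shafarevich twist with a section, the relative compactified Albanese, and conjectured that it is deformation-equivalent to $X$.

We prove this conjecture, with no assumption on the dimension, the Betti numbers or the polarization type. More precisely, the component group of the Tate-Shafarevich group is torsion-free, and the K\"ahler twists of $X$ are exactly its degenerate twistor deformations. It follows that every such fibration has a $C^\infty$-section, which answers a question of Bai.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All varieties are complex, and sheaves are taken in the analytic topology. The total space of a Lagrangian fibration is always an irreducible hyper-K\"ahler manifold, and its base is normal and projective.

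\subsection{Sacc\`a's conjecture}
Let $\pi:X\to B$ be a Lagrangian fibration, and let $\underline{\operatorname{Aut}}^0_{X/B}$ be the sheaf of flows of vertical vector fields. A class $\phi$ in the Tate-Shafarevich group $\Sha=H^1(B,\underline{\operatorname{Aut}}^0_{X/B})$ prescribes a new way of gluing the local pieces of $X$. The result is the twist $X^\phi\to B$.

When $X$ is projective and all fibers are integral, Sacc\`a \cite{sacca} showed that one of the twists is a hyper-K\"ahler variety with a section. It is called the relative compactified Albanese. She made the following prediction.

\begin{conjecture}\label{conj}
If $\pi:X\to B$ is a projective Lagrangian fibration with integral fibers, then $X$ is deformation-equivalent to its relative compactified Albanese.
\end{conjecture}

Sacc\`a proved that the two spaces have the same rational Hodge structures. Bai \cite{bai} extended both the conjecture and this result to arbitrary projective twists. He also proved deformation equivalence for torsion twists over a smooth base, provided that both fibrations have $C^\infty$-sections.

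The identity component $\Sha^0\subset\Sha$ is a quotient of $\CC$, and twists by its elements are deformations of $X$. We show that there are no other K\"ahler twists.

\begin{theorem}\label{intro:main}
Let $\pi:X\to B$ be a projective Lagrangian fibration with integral fibers and let $\phi\in\Sha$. Then $X^\phi$ is K\"ahler if and only if $\phi\in\Sha^0$.

In particular, every projective twist of $X$ is deformation-equivalent to $X$, and Conjecture \ref{conj} is true.
\end{theorem}

Thus $X$ and its projective twists are diffeomorphic over $B$. They have isomorphic integral cohomology rings and isometric integral Beauville-Bogomolov-Fujiki lattices.

\subsection{The component group and \texorpdfstring{$C^\infty$}{smooth}-sections}
It is not hard to see that a K\"ahler twist has finite order in $\Sha/\Sha^0$ (Proposition \ref{torsion}). The substance of Theorem \ref{intro:main} is therefore:

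\begin{theorem}\label{intro:tf}
For a projective Lagrangian fibration with integral fibers, the group $\Sha/\Sha^0$ is torsion-free.
\end{theorem}

Applying Theorem \ref{intro:main} to the relative compactified Albanese settles the question on sections left open in \cite[\S1.4]{bai}.

\begin{corollary}\label{intro:section}
A projective Lagrangian fibration with integral fibers acquires a holomorphic section after a degenerate twistor deformation. In particular it has a $C^\infty$-section, and the class of a fiber is primitive.
\end{corollary}

\begin{remark}
Integrality of the fibers is used throughout. We do not prove Bai's extension of the conjecture to fibrations with arbitrary fibers.
\end{remark}

\subsection{Vanishing lattices}
Here is the plan of the proof. The base is $\PP^n$, and $\Sha/\Sha^0=H^2(B,\Gamma)$, where $\Gamma$ is the sheaf of period lattices of the fibers. Let $\Gamma^\vee$ be its dual and $\ell\subset B$ a general line. The classes which vanish when $\ell$ degenerates span a sublattice $Q^\vee\subset H^1(\ell,\Gamma^\vee)$. We show in \S\ref{ss:lines} that it suffices to prove that $Q^\vee$ is primitive.

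The local input is that, over a general disc through any point of $B$, no section can pass through a singular point of the fiber (\S\ref{ss:local}). We deduce that either $Q^\vee$ is primitive for a formal reason, or it is the coroot lattice of an irreducible root system. If the root system is simply laced, the fibers turn out to be principally polarized. This is enough for the exceptional types (\S\ref{ss:roots}).

For the classical types we find a curve of small degree in each smooth fiber, and we show that these curves form a linear system on a surface (\S\ref{ss:surface}). In type $\mathsf A$ it is a primitive linear system on a K3 surface, and primitivity of $Q^\vee$ follows. Types $\mathsf B,\mathsf C,\mathsf D$ lead to families of Prym varieties. Such families exist on singular symplectic varieties \cite{MT}. We exclude them in our setting by Riemann-Roch on $X$ (\S\ref{ss:D}) and by studying the monodromy modulo $2$ (\S\ref{ss:BC}).

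\subsection{Related work}
The foundations on $\Sha$ are due to Abasheva-Rogov \cite{AR} and Abasheva \cite{abasheva}. In particular, \cite{AR} locates the obstruction to Corollary \ref{intro:section} in $H^2(B,\Gamma)$. Twists of the fibrations coming from K3 surfaces and cubic fourfolds were described by Markman \cite{markman} and Dutta-Mattei-Shinder \cite{DMS}. The existence of $C^\infty$-sections was asserted in \cite{BKV} under hypotheses that include primitivity of the fiber class; see \cite[\S1.4]{bai} on the status of that argument.

The work closest in method is that of Fu-Wang-Zheng \cite{FWZ}, who prove that $b_2\le23$ in dimension at least $20$, with equality only in $K3^{[n]}$-type. They study the rational cohomology of a general line, its finite monodromy and root system, and the evaluation of sections at a point. From the resulting curves they construct a surface. The rational statements in \S\S\ref{ss:lines}--\ref{ss:eval} and the construction in Proposition \ref{surface} are versions of theirs. We give proofs because they work with very general fibrations of large dimension and large $b_2$. What we add is control of the integral structure, which detects the torsion and also handles small dimensions.

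Earlier reconstructions of a surface from an integrable system are due to Hurtubise \cite{hurtubise} and Sawon \cite{sawonjac}. Proposition \ref{inversion} is a form of Radon inversion \cite{brylinski}, and the resulting formula \eqref{eq:PT} is of the Prym-Tyurin kind studied by Kanev \cite{kanev}.

\section{The sheaf of periods}
\subsection{Recollections on Tate-Shafarevich twists}
Fix a projective Lagrangian fibration $\pi:X\to B$ with integral fibers. Let $\dim X=2n$, let $\sigma$ be the symplectic form and $q$ the Beauville-Bogomolov-Fujiki form. The map $\pi$ is equidimensional \cite{matsushita} with reduced fibers and normal base, so it is flat \cite[14.4.4, 15.2.3]{EGA}. Hence $B$ is smooth, and $B\cong\PP^n$ by \cite{hwang}. Write $\kappa$ for the pullback of the hyperplane class.

The form $\sigma$ identifies vertical vector fields with $1$-forms on $B$. Define $\Gamma$ by the exact sequence
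\begin{equation}\label{eq:exp}
0\to\Gamma\to\Omega^1_B\xrightarrow{\ \exp\ }\underline{\operatorname{Aut}}^0_{X/B}\to0.
\end{equation}
Sections of $\Gamma$ are closed forms, because $\exp(\gamma)^\ast\sigma=\sigma\pm\pi^\ast d\gamma$. By definition $\Sha^0$ is the image of $H^1(B,\Omega_B^1)=\CC$. Since $H^2(B,\Omega^1_B)=0$, we get
\[\Sha/\Sha^0=H^2(B,\Gamma).\]
None of these objects changes when $X$ is replaced by a twist.

\begin{theorem}[\cite{AR}, \cite{abasheva}, \cite{SV}]\label{rec:twists}
(a) The twists of a Lagrangian fibration by $\Sha^0$ are the members of its degenerate twistor family. This is a holomorphic family over $\CC$ of K\"ahler complex structures on a fixed $C^\infty$-fibration, with symplectic classes $[\sigma]+t\kappa$.

(b) A K\"ahler twist is irreducible hyper-K\"ahler. The twist of a projective Lagrangian fibration by a torsion class is projective.
\end{theorem}

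\begin{theorem}[{\cite[Theorems 5.1 and 6.13]{sacca}}]\label{rec:sacca}
The sheaf $\underline{\operatorname{Aut}}^0_{X/B}$ is represented by a smooth commutative group scheme $P\to B$ with connected fibers. It acts on $X$ with affine stabilizers, and the smooth locus of $\pi$ is a $P$-torsor. Some projective twist of $X$ has a section.
\end{theorem}

For the next statement, use the decomposition theorem \cite{BBD} to write $\mathbf R\pi_\ast\QQ\cong\bigoplus_{k=0}^{2n}\mathcal H_k[-k]$ with $\mathcal H_k[n]$ perverse.

\begin{theorem}[{\cite[Theorems 0.2 and 0.4]{SY}}]\label{rec:SY}
(a) For a smooth fiber $X_t$, the monodromy invariants in $H^{2i}(X_t;\QQ)$ are spanned by the $i$-th power of the polarization.

(b) $\dim H^1(B,\mathcal H_1)=b_2(X)-2$.
\end{theorem}

From now on we replace $X$ by a projective twist with a section, and we identify $P$ with the smooth locus of $\pi$.

Let $\Delta\subset B$ be the reduced discriminant and $B^\circ$ its complement. The letter $j$ denotes the inclusion of the open set on which a given local system is defined. Put $V=\Gamma\otimes\QQ$. For $t\in B^\circ$ we have $\Gamma_t=H_1(X_t;\ZZ)$. Let $\psi$ be the alternating form on $V_t$ given by a positive rational multiple of the polarization. We will fix the multiple later.

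\subsection{Local monodromy}\label{ss:local}
\begin{definition}
A line $\ell$ through $b\in B$ is \emph{good at $b$} if:

(i) away from $b$, it meets $\Delta$ transversally at smooth points;

(ii) its direction at $b$ does not lie in $d\pi(T_xX)$ for any singular point $x$ of $X_b$.
\end{definition}
This is a constructible condition on $(b,\ell)$. For such a line, let $D\subset\ell$ be a small disc around $b$, let $t\in\partial D$, and let $T$ be the monodromy of $\Gamma_t$ along $\partial D$.

\begin{lemma}\label{neron}
For every $b\in B$, a general line through $b$ is good at $b$. For a good line, $\Gamma_b=\ker(T-1)$ and $(T-1)\Gamma_t$ is primitive in $\Gamma_t$. Moreover, $\Gamma$ and $V/\Gamma$ are the direct images of their restrictions to $B^\circ$.
\end{lemma}
\begin{proof}
The space $d\pi(T_xX)$ is the annihilator of the Lie algebra of the stabilizer of $x$ in $P_b$. So it is constant along the orbit of $x$, and its dimension $d$ is that of the orbit. As $X_b$ is reduced, its singular locus has dimension at most $n-1$. Hence the $d$-dimensional spaces coming from singular points form a family of dimension at most $n-1-d$. Their union has dimension at most $n-1$, so (ii) holds for a general line. Condition (i) holds by Bertini.

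The sheaf $V/\Gamma$ is the sheaf of torsion sections of $P$. The torsion subschemes of $P$ are \'etale and separated over $B$, so the map
\begin{equation}\label{eq:spec}
\Gamma_b\otimes\QQ/\ZZ\to(V_t/\Gamma_t)^T
\end{equation}
is injective. An element of the target is a torsion section over $D\setminus\{b\}$. By properness it extends to a section of $X$ over $D$. By (ii) its value at $b$ is a smooth point of $X_b$, hence a torsion point of $P_b$. So \eqref{eq:spec} is bijective.

The target of \eqref{eq:spec} is an extension of the torsion subgroup of $\operatorname{coker}(T-1)$ by $\ker(T-1)\otimes\QQ/\ZZ$, and the source is divisible. This gives the claims about $T$. We have also shown that the stalks of $\Gamma$ and $V/\Gamma$ at $b$ contain all $T$-invariants. So they equal the invariants of the local fundamental group.
\end{proof}

In particular $\Delta$ is a hypersurface: if $T=1$, then $P_b$ is compact and $X_b=P_b$.

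Let $\Gamma^\vee\subset V$ be the direct image of the local system of $\psi$-dual lattices. By transposition, the statements about $T$ in Lemma \ref{neron} hold for $\Gamma^\vee$ too.

\begin{lemma}\label{global}
(a) $V[n]$ is the intersection complex of $V|_{B^\circ}$, and $H^1(B,V)\ne0$.

(b) The monodromy coinvariants of $\Gamma_t$ and of $\Gamma_t^\vee$ are zero.
\end{lemma}
\begin{proof}
(a) The fibers are irreducible, so $\mathcal H_{2n}=\QQ$ accounts for all their cohomology in degrees $\ge2n$. Hence $\mathcal H_{2n-1}$ has no cohomology sheaves in positive degree. It therefore has no summand with proper support, and it equals $j_\ast j^\ast V=V$. Finally $\mathcal H_1\cong\mathcal H_{2n-1}$ by relative hard Lefschetz, and Theorem \ref{rec:SY}(b) applies.

(b) The section splits $H_1(\pi^{-1}B^\circ;\ZZ)$ into $H_1(B^\circ;\ZZ)$ and the coinvariants of $\Gamma_t$. Since $X$ is simply connected, this group is generated by meridians of the components of $\pi^{-1}\Delta$. There is one such component over each component of $\Delta$, and its meridian can be taken inside the section. So the coinvariants of $\Gamma_t$ vanish.

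The coinvariants of $\Gamma_t^\vee$ are dual to the invariants of $V_t/\Gamma_t$, which by Lemma \ref{neron} are the global torsion sections of $P$. Translation by such a section $\tau$ acts trivially on each $R^i\pi_\ast\QQ$, since $P$ has connected fibers. Having finite order, it acts trivially on $H^\ast(X;\QQ)$. Hence the intersection number of $\tau$ with the zero section is $\int_Bc_n(\Omega_B^1)\ne0$. A torsion section which meets the zero section is zero.
\end{proof}

The next lemma is a special case of the description of general singular fibers by Hwang and Oguiso \cite{HO}. We include the argument.

\begin{lemma}\label{codim1}
Let $b$ be a general point of a component of $\Delta$, and put $L=(T-1)\Gamma_t$.

(a) $P_b$ is an extension of an abelian variety $A'$ of dimension $n-1$ by $G=\mathbb G_m$ or $\mathbb G_a$. The normalization of $X_b$ is the associated $\PP^1$-bundle over $A'$. The form $\psi|_{\Gamma_b}$ descends to $H_1(A')$, where it is the polarization induced on each boundary section.

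(b) If $G=\mathbb G_m$, then $\rk L=1$, $T|_L=1$, and the transversal singularities of $X_b$ are nodes.

(c) If $G=\mathbb G_a$, then $\rk L=2$ and $T|_L$ has determinant $1$ and order $6$, $4$ or $3$. The transversal singularity is respectively a cusp, a tacnode or an ordinary triple point.
\end{lemma}
\begin{proof}
By generic smoothness, $d\pi(T_xX)=T_b\Delta$ at every singular point $x$ of $X_b$. So the singular locus is a finite union of compact orbits of dimension $n-1$. This gives the structure of $P_b$ and the rank of $\Gamma_b=H_1(P_b;\ZZ)$, hence that of $L$. All orbits in the normalization have codimension at most one. It is therefore smooth and maps equivariantly to $A'$, with fiber $\overline G=\PP^1$. This bundle is topologically trivial, and the maximal compact subgroup of $P_b$ deforms into the nearby fibers. This proves (a).

Complete the $n-1$ equations of $D$ to Darboux coordinates at $x$. Then $\pi^{-1}D\to D$ is locally the product of $\CC^{n-1}$ with a reduced function $f$ of two variables. The vector field generating $G$ projects to the Hamiltonian field of $f$. On the normalization of a branch of $f=0$, the order of vanishing of this field is the conductor exponent of the branch. By (a) that order is $1$ for $\mathbb G_m$ and $2$ for $\mathbb G_a$. The plane curve singularities with these conductor exponents are the ones listed.

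If $\rk L=1$, then $T$ is a symplectic transvection. If $\rk L=2$, then $\psi$ is nondegenerate on $\Gamma_b=L^\perp$, so $T|_L$ is symplectic and has no eigenvalue $1$. By the spectral sequence of nearby cycles, its eigenvalues occur in the Milnor monodromy of $f$. For the three singularities in (c), the eigenvalues other than $1$ have order $6$, $4$ and $3$ respectively.
\end{proof}

Now let $b\in B$ be arbitrary and let $\ell$ be good at $b$. Move $\ell$ to a nearby line transverse to $\Delta$, so that $D$ moves to a disc $D'$. We call $D'$ a \emph{local disc at $b$}.

Let $T_1,\dots,T_\mu$ be the monodromies around the points of $D'\cap\Delta$, with $T=T_1\cdots T_\mu$. By the Zariski-van Kampen theorem they generate the local monodromy group at $b$. Put $L_i=(T_i-1)\Gamma_t$ and consider the maps
\[\Gamma_t\xrightarrow{\ \can\ }\bigoplus_iL_i\xrightarrow{\ \var\ }\Gamma_t,\]
where $\can(x)=(T_ix-x)_i$ and $\var((l_i)_i)=\sum_iT_1\cdots T_{i-1}l_i$. The middle term is the group of cocycles that are coboundaries near each puncture, and $\var$ evaluates a cocycle on $\partial D'$. Thus
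\begin{equation}\label{eq:canvar}
H^1(D',\Gamma)=\operatorname{coker}(\can),\quad H^1_c(D',\Gamma)=\ker(\var),\quad\var\circ\can=T-1.
\end{equation}

\begin{proposition}\label{localiso}
For a local disc $D'$, the map $H^1_c(D',\Gamma)\to H^1(D',\Gamma)$ is an isomorphism of free abelian groups. The same holds for $\Gamma^\vee$.
\end{proposition}
\begin{proof}
By Lemma \ref{neron}, $\ker(\can)=\Gamma_b=\ker(T-1)$. Taking $\psi$-orthogonals shows that $\operatorname{im}(\var)=\sum L_i$ has the same rank as its subgroup $(T-1)\Gamma_t$. The latter is primitive, so the two are equal. Hence $\var$ maps $\operatorname{im}(\can)$ bijectively onto $\operatorname{im}(\var)$. This means that $\bigoplus L_i=\operatorname{im}(\can)\oplus\ker(\var)$.
\end{proof}

\subsection{K\"ahler twists}
We will use the following observation twice. A line bundle on an integral projective variety of dimension $n\geq2$ is numerically trivial if its class $\xi$ satisfies $\xi\omega^{n-1}=\xi^2\omega^{n-2}=0$ for an ample $\omega$ \cite[Theorem 9.6.3]{kleiman}. For curves the degree suffices. So, by flatness, a line bundle that is numerically trivial on the smooth fibers of $\pi$ is numerically trivial on every fiber on which it is defined.

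\begin{proposition}\label{torsion}
If $X^\phi$ is K\"ahler, then the image of $\phi$ in $H^2(B,\Gamma)$ is torsion.
\end{proposition}
\begin{proof}
Choose $x\in H^2(X^\phi;\ZZ)$ with $q(x)>0$ and $q(x,\kappa)\neq0$. It has type $(1,1)$ on some member of the degenerate twistor family of $X^\phi$, and that member is projective \cite{huy}. So we may assume that $X^\phi$ is projective.

Take ample line bundles $\mathcal L$ on $X$ and $\mathcal L'$ on $X^\phi$. By Theorem \ref{rec:SY}(a) and the observation above, after passing to powers they define the same section of $R^2\pi_\ast\ZZ=R^2\pi^\phi_\ast\ZZ$. Their local differences are then sections of $\check P=R^1\pi_\ast\mathcal O_X/R^1\pi_\ast\ZZ$.

The group $P$ acts trivially on $R^1\pi_\ast\mathcal O_X$, because it does so over $B^\circ$ and this sheaf is torsion-free by Koll\'ar's theorem. So $\lambda(p)=p^\ast\mathcal L\otimes\mathcal L^{-1}$ defines a homomorphism $\lambda:P\to\check P$, and the local differences exhibit $\lambda(\phi)$ as a coboundary. The derivative of $\lambda$ maps $\Gamma$ to $R^1\pi_\ast\ZZ$, so the class of $\phi$ dies in $H^2(B,R^1\pi_\ast\ZZ)$. The composite $\Gamma\to R^1\pi_\ast\ZZ\to j_\ast j^\ast R^1\pi_\ast\ZZ$ is the polarization, which is a rational isomorphism.
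\end{proof}

\section{Vanishing lattices}
If $n=1$, then $H^2(B,\Gamma)=0$ by Lemma \ref{global}(b). We assume $n\ge2$ from now on.

\subsection{Restriction to lines}\label{ss:lines}
Let $\Gr$ be the Grassmannian of lines in $B$, and $\Gr^\circ$ the open set of lines meeting $\Delta$ transversally at smooth points. For $\ell\in\Gr^\circ$, the map $\pi_1(\ell\cap B^\circ)\to\pi_1(B^\circ)$ is surjective by Zariski's theorem. Put
\[H=H^1(\ell,V),\qquad\Lambda=H^1(\ell,\Gamma),\qquad\Lambda^\vee=H^1(\ell,\Gamma^\vee).\]
These are local systems on $\Gr^\circ$, and $\psi$ induces a symmetric form $(\ ,\ )$ on $H$.

The cokernels of the operators $T-1$ are torsion-free, so $\Gamma|_\ell[1]$ and $\Gamma^\vee|_\ell[1]$ are Verdier dual. By Lemma \ref{global}(b), neither sheaf has cohomology in degree $0$ or $2$. Hence $\Lambda$ and $\Lambda^\vee$ are dual lattices in $H$.

A general point of a divisor in $\Gr\setminus\Gr^\circ$ is a line of one of two kinds. The first kind passes through one singular point $b$ of $\Delta$ and is good at $b$. The second kind is simply tangent to a nonlinear component of $\Delta$ at one general point, and transverse to $\Delta$ elsewhere. Moving a line of the second kind into $\Gr^\circ$, we get a small disc $D'$ containing two points of $\Delta$. We call it a \emph{tangent disc}.

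In both cases the monodromy $g$ around the divisor is supported in the local or tangent disc $D'$. So $g-1$ factors as
\begin{equation}\label{eq:variation}
H^1(\ell,\Gamma)\xrightarrow{\ \res\ }H^1(D',\Gamma)\to H_c^1(D',\Gamma)\xrightarrow{\ \alpha\ }H^1(\ell,\Gamma),
\end{equation}
and likewise for $\Gamma^\vee$. As $\Gr$ is simply connected, the conjugates of these operators generate the monodromy group of $H$.

\begin{definition}
The \emph{vanishing lattice} $Q\subset\Lambda$ is generated by all parallel transports of the groups $\alpha(H_c^1(D',\Gamma))$, for all tangent discs and all local discs $D'$. Define $Q^\vee\subset\Lambda^\vee$ in the same way, and put $M=Q\otimes\QQ=Q^\vee\otimes\QQ$.
\end{definition}

\begin{proposition}\label{definite}
(a) The space $M^\perp$ consists of the monodromy invariants of $H$, and is the image of $H^1(B,V)$.

(b) Each element of $M\cap\Lambda$ is the class of a unique section of $P$ over $\ell$. The form on $M$ is definite, and the monodromy group is finite.
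\end{proposition}
\begin{proof}
(a) A class is orthogonal to $\alpha(H^1_c(D',V))$ exactly when it restricts to zero on $D'$. So classes coming from $B$ lie in $M^\perp$, and $M^\perp$ is invariant by \eqref{eq:variation}. By Lemma \ref{global}(a) and the decomposition theorem, an invariant class comes from the universal line over $\Gr$. This is a projective bundle over $B$, so the class comes from $B$.

(b) We have $\Omega^1_B|_\ell=\Omega^1_\ell\oplus\mathcal O(-1)^{n-1}$. The exponential sequence of $P|_\ell$ thus identifies its group of sections with the kernel of
\[\Lambda\to H^1(\ell,\Omega^1_B|_\ell)=H^1(\ell,\Omega^1_\ell)=H^2(\ell;\CC).\]
As $\Gamma$ consists of closed forms, this map is the boundary map of the pullback of $0\to\CC\to\mathcal O_B\to d\mathcal O_B\to0$ to $\Gamma$. So it is a monodromy invariant functional, and it vanishes on $M$ by (a).

By \cite{zucker}, $H$ is a polarized Hodge structure of weight two in which classes of sections have type $(1,1)$. Hence $M$ is definite. The monodromy preserves a lattice in $M$ and fixes $M^\perp$, so it is finite.
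\end{proof}
We choose the sign of $(\ ,\ )$ so that it is positive on $M$.

\begin{proposition}\label{criterion}
If $Q^\vee$ is primitive in $\Lambda^\vee$, then $H^2(B,\Gamma)$ is torsion-free.
\end{proposition}
\begin{proof}
We must show that every $\chi\in H^1(B,V/\Gamma)$ lifts to $H^1(B,V)$. Since $H^2(\ell,\Gamma)=0$, the class $\chi|_\ell$ lifts to some $x\in H$. The functional $(x,-):\Lambda^\vee\to\QQ/\ZZ$ is the cup product with $\chi|_\ell$, so it is compatible with parallel transport. It kills $Q^\vee$, because $\chi$ vanishes on small balls in $B$.

Since $Q^\vee$ is primitive, we can change $x$ by an element of $\Lambda$ so that $(x,Q^\vee)=0$. Then $x$ comes from $H^1(B,V)$. It remains to see that $\chi$ is determined by $\chi|_\ell$. Restriction from $B$ to $B^\circ$ is injective on $H^1(-,V/\Gamma)$ by Lemma \ref{neron}. Restriction from $B^\circ$ to $\ell\cap B^\circ$ is injective by Zariski's theorem.
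\end{proof}
We may therefore assume $M\ne0$.

\subsection{Evaluating sections}\label{ss:eval}
Let $0\ne e\in M$ and let $\Xi$ be its monodromy orbit. Let $I\to\Gr$ be the normal finite cover with general fiber $\Xi$. For general $b\in B$, let $I_b$ be the part of $I$ over the $\PP^{n-1}$ of lines through $b$.

The variety $I_b$ is irreducible (cf.~\cite[Lemma 3.1]{FWZ}). Indeed, the Stein factorization of the map from the universal line over $I$ to $B$ is a cover of $B$ with a section over a general line. By Bertini it has degree one.

Choose a general plane $\Pi\ni b$. The lines in $\Pi$ through $b$ form a pencil $\PP^1$, whose preimage in $I_b$ is a smooth connected curve $C$. Take $N>0$ sufficiently divisible, so that $Ne\in\Lambda$. Evaluating at $b$ the sections of class $Ne'$, for $e'\in\Xi$, defines a rational map
\[v:I_b\dashrightarrow X_b.\]
Put $u_\ast=\frac1Nv_\ast:H_1(C;\ZZ)\to V_b$, and let $u^\ast:V_b\to H^1(C;\QQ)$ be its transpose with respect to $\psi$.

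This map can be read off from the exact sequence
\begin{equation}\label{eq:relative}
0\to V_b\to H^1(\ell,b;V)\to H\to0.
\end{equation}
An integral lift of the class of a section $s$ is the same as a logarithm of $s(b)$. So if $\tilde e$ lifts $e$ and $\gamma$ is a loop in the part of $C$ over $\Gr^\circ$, then up to a fixed sign
\begin{equation}\label{eq:loop}
u_\ast\gamma=\gamma\tilde e-\tilde e.
\end{equation}

\begin{proposition}\label{inversion}
(a) There is a map $\epsilon:V_b\to H^1(\PP^1,j_\ast M)$, independent of $e$, which preserves the alternating forms up to sign. Its composite with the map induced by $M\to\QQ^\Xi$, $m\mapsto((m,e'))_{e'\in\Xi}$, is $\pm u^\ast$.

(b) The monodromy representation $M$ is irreducible.
\end{proposition}
\begin{proof}
(a) Let $\tilde\Pi$ be the blow-up of $\Pi$ at $b$, with exceptional curve $E$ and projection $p:\tilde\Pi\to\PP^1$. The pullback of $V$ to $\tilde\Pi$ is a shifted intersection complex.

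On each special line of the pencil, $V$ has the same monodromy invariants as on a general line, namely none. For a line through a singular point of $\Delta$ this follows from Lemma \ref{neron}. For a tangent line it follows from $\ker(T^2-1)=\ker(T-1)$, which holds by Lemma \ref{codim1}. So $R^0p_\ast V=R^2p_\ast V=0$. The decomposition theorem then gives
\[H^1(\PP^1,j_\ast M)=H^1(\PP^1,j_\ast H)=H^2(\tilde\Pi,V)=H^2(\Pi,V)\oplus V_b.\]

Let $\epsilon$ be the inclusion of $V_b$, that is, the Gysin map of $E$. It preserves the forms up to sign because $E^2=-1$. Over $\PP^1\cap\Gr^\circ$ it is the boundary map of
\[0\to H\to H^1(\ell\setminus\{b\},V)\to V_b\to0.\]
This sequence is dual to \eqref{eq:relative}, so the last claim follows from \eqref{eq:loop}.

(b) Suppose that $M=M_1\oplus M_2$ is a nontrivial orthogonal decomposition of local systems, and write $\epsilon=(\epsilon_1,\epsilon_2)$. Let $b$ vary in a Zariski open subset of $\Pi$. The kernel of $\epsilon_i$ is the intersection of the kernels of the maps $u^\ast$ for $e\in M_i$. It is therefore a monodromy invariant Hodge substructure. By Theorem \ref{rec:SY}(a) it is $0$ or $V_b$.

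If $\epsilon_i=0$, then $v$ is constant on $C$ for $0\ne e\in M_i$. All conjugates of the section of class $Ne$ then coincide, so $e$ is invariant. This contradicts $M\cap M^\perp=0$. Hence $V\oplus V$ embeds in the sum of $V$ and a constant local system. This is impossible, since $V$ has no invariants.
\end{proof}

\begin{corollary}\label{formal}
If $H^1_c(D',V)\neq0$ for some local disc $D'$, then $Q^\vee$ is primitive.
\end{corollary}
\begin{proof}
By Proposition \ref{localiso}, $\Lambda^\vee$ is the orthogonal direct sum of $H^1_c(D',\Gamma^\vee)$ and the kernel of restriction to $D'$. So $Q^\vee$ contains a nonzero orthogonal summand of the definite lattice $M\cap\Lambda^\vee$. By the Eichler-Kneser theorem \cite{kneser}, a definite lattice is uniquely an orthogonal sum of indecomposable sublattices. The monodromy permutes these, and does so transitively as $M$ is irreducible. Hence $Q^\vee$ contains all of them.
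\end{proof}

\subsection{The root system}\label{ss:roots}
In view of Corollary \ref{formal} and Proposition \ref{localiso}, we assume from now on that
\begin{equation}\label{star}\tag{$*$}
H^1(D',\Gamma)=H^1(D',\Gamma^\vee)=0\quad\text{for every local disc }D'.
\end{equation}
Then only tangent discs contribute to $Q$, to $Q^\vee$ and to the monodromy of $H$.

\begin{lemma}\label{consequences}
(a) Let $\mathcal F$ be a quotient of the local system $\Gamma$ or $\Gamma^\vee$ on $B^\circ$. For every local disc, the map $\can:\mathcal F_t\to\bigoplus_i(T_i-1)\mathcal F_t$ is surjective.

(b) If $\ell$ is good at some point, then $H$ has trivial monodromy near $\ell\in\Gr$.

(c) The lattice $\Gamma_t$ is generated by the groups $L=(T-1)\Gamma_t$, where $T$ runs over the meridians of the nonlinear components of $\Delta$. Likewise $\Gamma_t^\vee$ is generated by the groups $L^\vee=(T-1)\Gamma_t^\vee$.
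\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:canvar} and \eqref{star}. For (b), let $\ell'\in\Gr^\circ$ be close to $\ell$. Then $H^1(\ell',V)$ injects into $H^1(\ell'\setminus D',V)$, which is a constant local system near $\ell$.

Suppose that (c) fails. Then there is a finite simple quotient $\mathcal F$ with trivial monodromy around all nonlinear components. It is nonconstant by Lemma \ref{global}(b). Extend it by $j_\ast$ to the surface $\tilde\Pi$ used above.

The map $p$ has no vanishing cycles for $j_\ast\mathcal F$. At points of tangency this is because the sheaf is locally constant there, and at singular points of $\Delta\cap\Pi$ it follows from (a). So the sheaves $R^ip_\ast j_\ast\mathcal F$ are constant on $\PP^1$. They vanish for $i=0,2$, as $\mathcal F$ is simple and nonconstant. Hence $H^2(\tilde\Pi,j_\ast\mathcal F)=0$. But this group contains $\mathcal F_b$, by the blow-up formula.
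\end{proof}

\begin{proposition}\label{roots}
There is an irreducible, possibly non-reduced, root system $R\subset M$ with root lattice $Q$ and coroot lattice $Q^\vee$.

Each tangent disc determines a subsystem $R_L$ of type $\mathsf A_1,\mathsf A_2,\mathsf B_2$ or $\mathsf G_2$, and an injection $\alpha:L\otimes\QQ\to M$ taking $L$ and $L^\vee$ onto its root and coroot lattices. The corresponding monodromy $g$ is a Coxeter element of $R_L$. Every root is conjugate under the Weyl group to a root of some $R_L$.
\end{proposition}
\begin{proof}
The description \eqref{eq:canvar} applies to a tangent disc, with $T_1=T_2=T$. Identify $H^1_c(D',\Gamma)$ with $L$ by $l\mapsto(-Tl,l)$, and $H^1(D',\Gamma)$ with $L$ by $(l_1,l_2)\mapsto l_2-l_1$. Then $\res\circ\,\alpha=1+T$. By Lemma \ref{codim1} this is injective, and hence so is $\alpha$.

The monodromy $g$ is the half twist exchanging the two punctures. It acts on cocycles by $(l_1,l_2)\mapsto(l_1+Tl_2-Tl_1,l_1)$, so $g=1-\alpha\circ\res$. Thus $g$ acts as $-T$ on $\alpha(L)$ and trivially on its orthogonal complement.

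The groups $H^1(D',\Gamma)$ and $H_c^1(D',\Gamma^\vee)$ are dual. So the dual lattice of $\alpha(L^\vee)$, taken inside $\alpha(L\otimes\QQ)$, is
\[\alpha((1+T)^{-1}L)=(1-g)^{-1}\alpha(L).\]
By Lemma \ref{codim1}, either $g=-1$ on a lattice of rank one, or $g$ is a rotation of order $3$, $4$ or $6$ of a lattice of rank two. Accordingly, $\alpha(L)$ is the root lattice of a root system $R_L$ of type $\mathsf A_1,\mathsf A_2,\mathsf B_2$ or $\mathsf G_2$ with Coxeter element $g$. For a Coxeter element, $1-g$ maps the weight lattice onto the root lattice. Hence $\alpha(L^\vee)$ is the coroot lattice.

The roots of $R_L$ lie in $Q$ and its coroots in $Q^\vee$, and $(Q,Q^\vee)\subset\ZZ$. So its reflections preserve $Q$ and $Q^\vee$. The reflections of all the $R_L$ generate a finite group containing the monodromy group. Let $R$ be the union of the translates of the $R_L$ under this group. It is a root system with the required lattices, and it is irreducible because $M$ is.
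\end{proof}

\begin{corollary}\label{exceptional}
(a) Suppose $R$ is simply laced, and scale $\psi$ so that roots have square $2$. Then $\Gamma=\Gamma^\vee$, that is, $\psi$ is a principal polarization.

(b) If $R$ is non-reduced or of type $\mathsf E_6,\mathsf E_7,\mathsf E_8,\mathsf F_4,\mathsf G_2$, then $Q^\vee$ is primitive.
\end{corollary}
\begin{proof}
(a) Roots equal coroots, so $L=L^\vee$ for all nonlinear components. Apply Lemma \ref{consequences}(c).

(b) The lattice $M\cap\Lambda^\vee$ lies between the coroot and coweight lattices. These coincide for non-reduced systems and for $\mathsf E_8,\mathsf F_4,\mathsf G_2$. For $\mathsf E_6$ and $\mathsf E_7$, part (a) shows that $M\cap\Lambda^\vee$ is an integral overlattice of $Q^\vee$. The square of the index divides the discriminant, which is $3$ or $2$.
\end{proof}

\section{The classical root systems}
We keep the assumption \eqref{star}. Suppose that $R$ has type $\mathsf A_{k-1}$, $\mathsf B_k$ or $\mathsf C_k$ with $k\ge2$, or $\mathsf D_k$ with $k\ge4$.

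\subsection{A linear system on a surface}\label{ss:surface}
In types $\mathsf A$ and $\mathsf D$ we scale $\psi$ as in Corollary \ref{exceptional} and put $\Gamma_+=\Gamma_-=\Gamma$.

In types $\mathsf B$ and $\mathsf C$ we scale $\psi$ so that, for an orthonormal basis $e_1,\dots,e_k$ of $M$, the roots and the coroots are in some order
\[\{\pm e_i\pm e_j,\ \pm e_i\}\quad\text{and}\quad\{\pm e_i\pm e_j,\ \pm2e_i\}.\]
Let $\Gamma_+$ be whichever of $\Gamma,\Gamma^\vee$ corresponds to the first set, and $\Gamma_-$ the other.

For each tangent disc we then have $2L_+\subset L_-\subset L_+$. The second inclusion is strict if $R_L$ contains a multiple of some $e_i$, and the first is strict if $R_L$ contains some $e_i\pm e_j$. Both cases occur, and $L_\pm$ is primitive in $\Gamma_\pm$. With Lemma \ref{consequences}(c) this gives
\begin{equation}\label{eq:chain}
2\Gamma_+\subsetneq\Gamma_-\subsetneq\Gamma_+\qquad\text{in types $\mathsf B$ and $\mathsf C$.}
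\end{equation}

In all types, $\Gamma_+$ and $\Gamma_-$ are dual. For $b\in B^\circ$, let $A_b$ be the abelian variety isogenous to $X_b$ with lattice $\Gamma_{-,b}$. The form $\psi$ is a polarization $\theta$ on $A_b$. It is principal in types $\mathsf A,\mathsf D$. In types $\mathsf B,\mathsf C$ it has type $(1,\dots,1,2,\dots,2)$, with both entries occurring.

We apply \S\ref{ss:eval} to the following orbit. In type $\mathsf A$, let $\Xi=\{e_1,\dots,e_k\}$ be the weights of the standard representation, and put $\nu=1$. In the other types, let $\Xi=\{\pm e_1,\dots,\pm e_k\}$, and put $\nu=2$. The monodromy is transitive on $\Xi$, since each orbit spans $M$ and has sum zero.

We have $\sum_{e\in\Xi}(m,e)^2=\nu(m,m)$ for $m\in M$. Proposition \ref{inversion}(a) therefore gives
\begin{equation}\label{eq:PT}
\int_Cu^\ast x\smile u^\ast y=\nu\,\psi(x,y),\qquad x,y\in V_b.
\end{equation}
The sign is fixed by the fact that $v$ is holomorphic.

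\begin{lemma}\label{curve}
The map $v$ lifts through the isogeny $N:A_b\to X_b$ to a map $u:I_b\dashrightarrow A_b$. The image of $u$ is a curve.
\end{lemma}
\begin{proof}
The factorization \eqref{eq:variation} also holds for the monodromy of $H^1(\ell,b;\Gamma_-)$ along the pencil. Suppose that the image in $H$ of a class $x\in H^1(\ell,b;V)$ pairs integrally with the vanishing lattice of $\Gamma_+$. Then its restriction to each tangent disc lies in $H^1(D',\Gamma_-)$. So the monodromy fixes $x$ modulo $H^1(\ell,b;\Gamma_-)$.

This applies to lifts of elements of $\Xi$. By \eqref{eq:loop} we get $u_\ast H_1(C;\ZZ)\subset\Gamma_{-,b}$. Since $H_1(C;\ZZ)$ surjects onto the first homology of a resolution of $I_b$, the lift $u$ exists. It is nonconstant by \eqref{eq:PT}, which finishes the proof if $n=2$.

Let $n\ge3$ and suppose that the image has dimension at least two. Let $\Sigma$ be a resolution of the preimage in $I_b$ of a general plane in $\PP^{n-1}$. Then $u$ is generically finite on $\Sigma$. We may take $C\subset\Sigma$. We have $C^2=|\Xi|$, and $u^\ast\theta\cdot C=\nu n$ by \eqref{eq:PT}.

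Choose a symplectic basis $x_i,y_i$ of $\Gamma_{-,b}$ with $\psi(x_i,y_i)=d_i$. The class $u_\ast[\Sigma]\in\bigwedge^4\Gamma_{-,b}$ is monodromy invariant. By Theorem \ref{rec:SY}(a),
\[u_\ast[\Sigma]=m\sum_{i<j}\frac{x_i\wedge y_i\wedge x_j\wedge y_j}{d_id_j},\qquad(u^\ast\theta)^2=mn(n-1).\]
Here $m$ is a positive integer, and it is even in types $\mathsf B,\mathsf C$. The Hodge index theorem gives
\[m\,|\Xi|\le\nu^2\frac n{n-1}\le\frac32\nu^2.\]
In type $\mathsf A$ this reads $mk\le\frac32$, which is false. In the other types it reads $mk\le3$. This is false too, as either $k\ge4$, or $k\ge2$ and $m\ge2$.
\end{proof}

Let $B^\vee$ be the dual projective space. A nondegenerate map $\varphi:S\to B^\vee$ assigns a hyperplane $\varphi(s)\subset B$ to each $s\in S$. It also assigns a divisor $C_b=\{s:b\in\varphi(s)\}$ to each $b\in B$.

\begin{proposition}\label{surface}
There are a normal projective surface $S$ and a finite nondegenerate map $\varphi:S\to B^\vee$ with the following properties.

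(a) The cover $I$ is birational over $\Gr$ to $\{(s,\ell):\ell\subset\varphi(s)\}$. Thus $\Xi$ is identified with the base locus of a general pencil.

(b) For general $b$, the projection $C\to C_b$ is an isomorphism. The map $u:C_b\to A_b$ is birational onto its image, and its Gauss map is $\varphi|_{C_b}$.

(c) The curve $C_b$ is reduced for every $b\in B$.

(d) If $u:C_b\to A_b$ is an immersion for general $b$, then the minimal resolution $S'$ of $S$ is a K3 or abelian surface.
\end{proposition}
\begin{proof}
The sections parameterized by $I$ sweep out an irreducible subvariety $Z\subset X$. Its general fiber $Z_b=v(I_b)$ is a curve by Lemma \ref{curve}, so $\dim Z=n+1$.

These sections form a $\PP^1$-bundle over an open subset of $I$. The pullback of $\sigma$ to this bundle comes from the base, as does any holomorphic $2$-form. Hence, if a section over $\ell$ passes through a general point $x\in Z_b$, its tangent vector is $\sigma$-orthogonal to $T_xZ_b$. In other words, the direction of $\ell$ is annihilated by the line $T_xZ_b\subset T_xX_b=T_b^\ast B$. So $\ell$ lies in a hyperplane $B_x\ni b$ determined by $x$.

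The fiber of $v$ over $x$ has dimension $n-2$, and distinct sections over a general line have distinct values at a general point. It follows that a general line through $b$ in $B_x$ carries exactly one of our sections through $x$. These sections sweep out a subvariety $Y_x\subset Z$ which maps birationally onto $B_x$.

Consider the maximal rationally connected quotient of a resolution of $Z$. It has dimension at most two, since $Y_x$ is rational of dimension $n-1$. The form $\sigma|_Z$ is nonzero because $\dim Z>n$, and it descends to the quotient. So the quotient is a surface with $p_g>0$, and the $Y_x$ are the general fibers.

The assignment $x\mapsto B_x$ thus descends to a rational map $\varphi$ from this surface to $B^\vee$, and $Z$ is birational to $\{(s,b):b\in\varphi(s)\}$. On $Z_b$ the map $\varphi$ is the Gauss map. Since $u^\ast$ is injective, the Gauss image spans the hyperplane of $B^\vee$ dual to $b$. So the image of $\varphi$ is a nondegenerate surface. Let $S$ be its normalization in the function field of the quotient.

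A general section lies in one fiber $Y_x$, and it is determined by that fiber and the line $\ell$. This proves (a), as both varieties are irreducible of dimension $2n-2$. Part (b) follows.

(c) Suppose that $C_b$ has a multiple component, and let $\ell$ be a general line through $b$. The base scheme of this pencil is finite and non-reduced. The incidence variety in (a) is normal, and it is finite over a neighborhood of $\ell$, so there it coincides with $I$. Hence $I\to\Gr$ is ramified over $\ell$. This contradicts Lemma \ref{consequences}(b).

(d) If $u$ is an immersion, then $\varphi^\ast\mathcal O(1)|_{C_b}=K_{C_b}$. By adjunction $K_{S'}\cdot C_b=0$. An effective canonical divisor is therefore contracted by $S'\to S$. It is also nef over $S$, so it is zero.
\end{proof}

\subsection{Type \texorpdfstring{$\mathsf A$}{A}}\label{ss:A}
\begin{proposition}\label{typeA}
If $R$ has type $\mathsf A$, then $Q^\vee=Q$ is primitive in $\Lambda^\vee=\Lambda$.
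\end{proposition}
\begin{proof}
By \eqref{eq:PT}, $A_b$ is a principally polarized factor of the Jacobian of $C_b$. Jacobians are indecomposable, so $u$ is an Abel-Jacobi embedding and $H^1(C_b;\ZZ)=\Gamma_b$. The group $H^1(S';\QQ)$ injects into the invariants of $V_b$, so it vanishes. By Proposition \ref{surface}(d), $S'$ is a K3 surface.

As $C_b$ has genus $n$, the base $B$ is the complete linear system $|C_b|$. If $[C_b]$ were $m$ times another class with $m>1$, that class would be effective by Riemann-Roch. This would contradict Proposition \ref{surface}(c). So $[C_b]$ is primitive, and there is $x\in H^2(S';\ZZ)$ with $x\cdot C_b=1$.

Blow up the base points of a general pencil $\ell$, with exceptional curves $E_1,\dots,E_k$. The class $E_i-x$ has degree zero on the fibers. It therefore defines a class $y_i$ in the first cohomology of $\Gamma$ on a Zariski open subset of $\ell$.

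By Zariski's lemma, a multiple of $E_i-x$ becomes orthogonal to all fiber components after adding a vertical divisor. So $y_i$ is torsion on a punctured disc around each missing point. By Lemma \ref{neron} it is zero there, which means that $y_i\in\Lambda$.

Up to a common sign, $y_i-y_j$ is the class of the section $E_i-E_j$ of the relative Jacobian, which is $e_i-e_j$. The monodromy permutes the $y_i$ as it permutes the $e_i$. Hence the projection of $y_i$ to $M$ differs from $e_i$ by an invariant vector, which must be zero. Every $z\in M\cap\Lambda$ thus satisfies $(z,e_i)\in\ZZ$ for all $i$. So $z$ lies in the root lattice $Q$.
\end{proof}

\subsection{Type \texorpdfstring{$\mathsf D$}{D}}\label{ss:D}
In types $\mathsf B,\mathsf C,\mathsf D$ we have $\Xi=-\Xi$. Multiplication by $-1$ induces an involution $\iota$ of $S$ over $B^\vee$, and $u^\ast$ maps $\Gamma_{+,b}$ into the anti-invariant lattice $H^1(C_b;\ZZ)^-$. Let $F_i$ be the irreducible curves fixed pointwise by $\iota$.

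\begin{lemma}\label{fixed}
The $F_i$ map birationally onto distinct nondegenerate curves in $B^\vee$. The dual hypersurface $\Delta_i$ of $\varphi(F_i)$ is a component of $\Delta$, and its root system $R_L$ contains a multiple of some $e_j$. In particular, there are no fixed curves in type $\mathsf D$.
\end{lemma}
\begin{proof}
The equation of $C_b$ is $\iota$-invariant, so it vanishes to even order along $F_i$. By Proposition \ref{surface}(c), no $C_b$ contains $F_i$. So $\varphi(F_i)$ is nondegenerate.

By biduality, the lines contained in some hyperplane $\varphi(s)$ with $s\in F_i$ form the divisor of tangent lines to $\Delta_i$. Over a general point of this divisor, the points of $I$ are the orbits of the local monodromy $g$ on $\Xi$. The $\iota$-fixed points are the orbits stable under $-1$. There is such an orbit, so $g\ne1$. A nonlinear hypersurface is determined by its tangent lines. So $\Delta_i$ is a component of $\Delta$, and $g$ is a Coxeter element of $R_L$.

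Such an element has exactly one orbit stable under $-1$ if $R_L$ contains a multiple of some $e_j$, and none otherwise. Uniqueness of this orbit shows that only one fixed point lies over a general point of $\varphi(F_i)$.
\end{proof}

The next computation follows the ideas of Sawon \cite{sawondisc} and R\'ios Ortiz \cite{rios}.

\begin{proposition}\label{degree}
If $\psi$ is a principal polarization and \eqref{star} holds, then $\dim H=2n+18$.
\end{proposition}
\begin{proof}
Let $d=\sum\rk L$, summed over the points of $\ell\cap\Delta$ for a general line $\ell$. Computing the Euler characteristic of $V|_\ell$ gives $\dim H=d-4n$. We must show that $d=6n+18$.

\emph{Step 1: a theta divisor.} The symmetric theta divisors of $X_t$ form a torsor under $\Gamma_t/2$, isomorphic to the torsor of quadratic refinements of $\psi$ modulo $2$. Each symplectic transformation $T_i$ fixes some refinement. Indeed, it changes a given one by a linear form vanishing on $\ker(T_i-1)$, and such a form lies in the image of $T_i^\ast-1$.

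By Lemma \ref{consequences}(a), the $T_i$ attached to a local disc therefore have a common fixed point. So each $b\in B$ has a neighborhood $U$ with a symmetric theta divisor over $U\cap B^\circ$. Take its closure in $\pi^{-1}U$. Two such divisors differ by a unique $2$-torsion section, which extends across $\Delta$ by Lemma \ref{neron}.

These divisors glue to a divisor $\Theta$ on a twist $X'$ of $X$ by a $2$-torsion class. By Theorem \ref{rec:twists}(b), $X'$ is a hyper-K\"ahler variety. By the observation before Proposition \ref{torsion}, $\Theta$ is relatively ample.

\emph{Step 2: Riemann-Roch.} The higher direct images of $\mathcal O(\Theta)$ vanish, so its direct image is a line bundle on $\PP^n$. Choose $t_0\in\QQ$ such that $\eta=\Theta+t_0\kappa$ satisfies $q(\eta)=0$. Then for some $w\in\QQ$,
\[\int_{X'}e^{\eta+t\kappa}\operatorname{td}(X')=\binom{t+w+n}{n}.\]
By the Fujiki relations \cite{huy}, the term involving $\operatorname{td}_{2i}$ is a multiple of $q(\eta+t\kappa)^{n-i}$, hence of $t^{n-i}$. Comparing the constant terms and the coefficients of $t^{n-1}$ gives
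\begin{equation}\label{eq:RR}
\binom{w+n}n=n+1,\qquad\frac1{(n-1)!}\int_{X'}c_2(X')\,\eta^{n-1}\kappa^{n-1}=12w+6(n+1).
\end{equation}

\emph{Step 3: the second Chern class.} The variety $X'_\ell$ is smooth. The conormal bundle of $\ell$ embeds in its tangent bundle through Hamiltonian vector fields. Let $\mathcal E$ be the quotient, which has rank two. Since $\kappa^2=0$ on $X_\ell'$, we have $c(\mathcal E)=c(X')|_{X'_\ell}$ and $c_2(\mathcal E^\vee\otimes\pi^\ast T_\ell)=c_2(\mathcal E)$.

The differential of $\pi$ is a section of $\mathcal E^\vee\otimes\pi^\ast T_\ell$. It vanishes along the singular loci of the fibers, with multiplicity the transversal Milnor number. We compute the contribution of each singular fiber using Lemma \ref{codim1}.

If $\rk L=1$, then $H_1(A';\ZZ)=L^\perp/L$ is unimodular. The two boundary sections together cover the locus of nodes twice. So the fiber contributes $1$ to the normalized integral in \eqref{eq:RR}.

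If $\rk L=2$, the index of $L\oplus L^\perp$ in $\Gamma_t$ is $\det((T-1)|_L)\in\{1,2,3\}$. It is also the discriminant of the alternating form on $L$, which is a square. So the index is $1$, the variety $A'$ is principally polarized, and $T|_L$ has order $6$. The singularity is a cusp, and the fiber contributes $2$.

Hence $d=12w+6(n+1)$, and in particular $w>-(n+1)$. We have $|\binom{w+n}n|\le1$ for $-(n+1)\le w\le0$, and $\binom{w+n}{n}$ is increasing for $w\ge0$. So the first equation in \eqref{eq:RR} forces $w=1$.
\end{proof}

\begin{proposition}\label{typeD}
The root system $R$ does not have type $\mathsf D_k$ with $k\geq4$.
\end{proposition}
\begin{proof}
Suppose it does. By Lemma \ref{fixed}, the double cover $C_b\to\bar C=C_b/\iota$ is \'etale for general $b$. The principal polarization of its Prym variety is half the intersection form. So by \eqref{eq:PT}, $A_b$ is a principally polarized factor of the Prym variety. We claim that it is the whole Prym variety and that $u$ is an immersion. We use the results of \cite[\S7]{mumford}.

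If $\bar C$ is not hyperelliptic, then the Prym variety is indecomposable and the Prym-canonical system has no base points. This gives the claim.

If $\bar C$ is hyperelliptic, then the Prym variety is $J(C_1)\times J(C_2)$, where the $C_b\to C_i$ are ramified double covers with disjoint ramification loci. The map $u$ is birational onto its image, so it factors through neither $C_i$. Hence $A_b$ is the whole product and both $C_i$ have positive genus. The pullbacks of their $1$-forms have no common zero, and the claim follows.

So $C_b$ has genus $2n+1$, and $S'$ is a K3 or abelian surface. It follows that $2k=C_b^2=4n$. The space $H$ is a subquotient of the anti-invariant second cohomology of $S'$ blown up in the $2k$ base points of a pencil. Hence
\[\dim H\le\dim H^2(S';\QQ)^-+2n.\]

If $S'$ is abelian, the first term is at most $6$. If $S'$ is a K3 surface, all fixed curves of $\iota$ are contracted in $S$ and hence rational. The fixed locus then has nonnegative Euler number, and the Lefschetz fixed point formula gives $\dim H^2(S';\QQ)^-\le12$. Both cases contradict Proposition \ref{degree}.
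\end{proof}

\subsection{Types \texorpdfstring{$\mathsf B$ and $\mathsf C$}{B and C}}\label{ss:BC}
We need two classical results.

\begin{theorem}[de Jonqui\`eres, {\cite[Ch.~VIII, \S5]{ACGH}}]\label{dJ}
On a smooth projective curve of genus $g$, the virtual number of divisors with only even multiplicities in a linear system of degree $2s$ and dimension $s$ is the coefficient of $t^s$ in $(1+4t)^g(1+2t)^{s-g}$.
\end{theorem}
This coefficient is $2^s\sum_{i\le s}\binom gi>0$, so such a divisor always exists.

\begin{theorem}[\cite{GL}]\label{GL}
An irreducible normal variety with a finite surjection of degree at most $n$ onto $\PP^n$ has no nontrivial connected finite \'etale cover.
\end{theorem}

For a set with $r$ elements, the even subsets form an $\FF_2$-vector space, with an alternating form given by the parity of intersections. The \emph{heart} of the set is the quotient of this space by the radical of the form. For $r$ odd the radical is zero, and the heart has dimension $r-1$. For $r>0$ even the radical is spanned by the full set, and the heart has dimension $r-2$. For $r\ge3$ the heart is a simple module for the symmetric group, and it is the only nontrivial composition factor of $\FF_2^r$.

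\begin{proposition}\label{typeBC}
The root system $R$ does not have type $\mathsf B_k$ or $\mathsf C_k$ with $k\geq2$.
\end{proposition}
\begin{proof}
Suppose it does. On $B^\circ$, put $\cG=\Gamma_+/\Gamma_-$ and $\cG'=\Gamma_-/2\Gamma_+$. These local systems are nonzero by \eqref{eq:chain}, and their ranks add up to $2n$. The forms $2\psi$ and $\psi$ modulo $2$ are symplectic on $\cG$ and $\cG'$ respectively. So $\rk\cG\le2n-2$. By Lemma \ref{global}(b), neither has a nonzero constant quotient.

\emph{Step 1: the composition factors of $\cG$.} Let $r_i=F_i\cdot C_b$. Then $r_i\ge n$, since $\varphi(F_i)$ is nondegenerate. The sum $\sum r_i$ is even, being the number of fixed points of $\iota$ on a general $C_b$. By Lemma \ref{fixed} and the uniform position theorem \cite[Ch.~III, \S1]{ACGH}, the monodromy on $F_i\cap C_b$ is the full symmetric group. Let $\cG_i$ be the heart of $F_i\cap C_b$.

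The quotient of $H^1(C_b;\ZZ)^-\otimes\FF_2$ by the radical of the intersection form is the heart of the set of fixed points \cite[\S3]{mumford}. By \eqref{eq:PT}, the kernel of the map from $\Gamma_{+,b}$ to this quotient lies in $\Gamma_{-,b}$. Hence $\cG$ is a subquotient of $\bigoplus_i\FF_2^{r_i}$, and its nonconstant composition factors are among the $\cG_i$.

A meridian of $\Delta_i$ acts by a transposition on $F_i\cap C_b$, and trivially on $F_j\cap C_b$ for $j\neq i$. It acts nontrivially on $\cG$, because $L_+\ne L_-$ by Lemma \ref{fixed}. When $r_i$ is odd we have $\FF_2^{r_i}=\FF_2\oplus\cG_i$. So in that case $\cG_i$ does occur in $\cG$, and it is not isomorphic to any other $\cG_j$.

Choose a simple quotient of $\cG$. After renumbering it is $\cG_1$, with $r_1\ge3$.

\emph{Step 2: $r_1$ is odd.} Suppose that $r_1$ is even. Then $r_1-2\le2n-2$. By Theorem \ref{dJ}, some $b\in B$ cuts out a divisor with only even multiplicities on the normalization $\tilde F$ of $F_1$. Let $o$ be the number of points in its support.

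A general line through $b$ defines a map of degree $r_1$ from $\tilde F$ to that line. The preimage of $D$ consists of $o$ discs, each of even degree. The same holds for a general local disc $D'$ at $b$. Write $\operatorname{ind}(T_i)$ for $r_1$ minus the number of cycles of the permutation $T_i$. The Riemann-Hurwitz formula gives
\[\sum_i\operatorname{ind}(T_i)=r_1-o,\]
where the sum is over the branch points in $D'$.

Each branch point is either a general tangent hyperplane of $\varphi(F_1)$, or a general hyperplane through one of its singular points. So each permutation $T_i$ has a fixed point. It follows that $T_i-1$ has rank $\operatorname{ind}(T_i)$ on $\cG_1$. In particular the branch points lie in $\Delta$, and the target of the map $\can$ for $\cG_1$ has dimension $r_1-o$.

In $\FF_2^{r_1}$, the images of the $T_i-1$ span the space of subsets meeting each of the $o$ orbits evenly. This space has dimension $r_1-o$ and contains the full set. So its image in $\cG_1$ has dimension $r_1-o-1$. The kernel of $\can$ is the orthogonal complement of this image. Hence $\can$ has rank $r_1-o-1$, contradicting Lemma \ref{consequences}(a).

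\emph{Step 3: the remaining case.} As $\sum r_i$ is even, another degree is odd, say $r_2$. By Step 1,
\[2n-2\le(r_1-1)+(r_2-1)\le\rk\cG\le2n-2.\]
Hence $r_1=r_2=n\ge3$ and $\rk\cG'=2$. Since $\cG$ is self-dual with two distinct self-dual composition factors, we have $\cG=\cG_1\oplus\cG_2$. Since $\cG'$ has no constant quotient, the monodromy is transitive on its three nonzero vectors, and $\cG'$ is the heart of this set.

Thus each of $j_\ast\cG_1$, $j_\ast\cG_2$ and $j_\ast\cG'$ is a direct summand of the direct image of $\FF_2$ under a normal irreducible cover of $B$ of odd degree at most $n$. By Theorem \ref{GL},
\[H^1(B,j_\ast\cG)=H^1(B,j_\ast\cG')=0.\]

By \eqref{star}, at each $b\in B$ we have exact sequences
\[0\to\Gamma_{\pm,b}\to\Gamma_{\pm,t}\to\bigoplus_iL_{\pm,i}\to0,\]
and each $L_{\pm,i}$ is primitive in $\Gamma_{\pm,t}$. The snake lemma now shows that $\Gamma_+/\Gamma_-=j_\ast\cG$ and $\Gamma_-/2\Gamma_+=j_\ast\cG'$ as sheaves on $B$. Therefore $H^1(B,\Gamma_+/2\Gamma_+)=0$. The finitely generated group $H^1(B,\Gamma_+)$ is then $2$-divisible, so $H^1(B,V)=0$. This contradicts Lemma \ref{global}(a).
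\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{intro:tf}]
We may assume that $\pi$ has a section and that $n\ge2$. By Proposition \ref{criterion}, it suffices to show that $Q^\vee$ is primitive. This is clear if $M=0$, and it is Corollary \ref{formal} if \eqref{star} fails.

Otherwise we have the irreducible root system $R$ of Proposition \ref{roots}. By Propositions \ref{typeD} and \ref{typeBC}, it is non-reduced, exceptional or of type $\mathsf A$. These cases are covered by Corollary \ref{exceptional} and Proposition \ref{typeA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main} and Corollary \ref{intro:section}]
Let $X$ again be the original fibration, and write $X=X_0^{\phi_0}$, where $X_0$ is the relative compactified Albanese. By Proposition \ref{torsion} and Theorem \ref{intro:tf}, every class which twists $X_0$ to a K\"ahler manifold lies in $\Sha^0$. So $\phi_0\in\Sha^0$.

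If $X^\phi=X_0^{\phi_0+\phi}$ is K\"ahler, then also $\phi_0+\phi\in\Sha^0$, and hence $\phi\in\Sha^0$. The converse and the deformation equivalence follow from Theorem \ref{rec:twists}(a).

In particular, $X_0$ is a degenerate twistor deformation of $X$. The two fibrations have the same underlying $C^\infty$-map, so the section of $X_0$ is a $C^\infty$-section of $\pi$. It has intersection number one with a fiber, so the fiber class is primitive.
\end{proof}

\end{document}
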